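\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BD}{\mathbb D}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\cc}{\mathfrak c}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title[Dehn's Lemma for $H$-disks]{Dehn's Lemma for\\ constant mean curvature disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Dehn's Lemma holds for disks of constant mean curvature $H>0$ in a compact $3$-manifold whose boundary has mean curvature greater than $H$. A Jordan curve which is inessential in the boundary always spans an embedded stable $H$-disk. For meridians of a boundary torus, existence is governed by a threshold for $H$ which does not depend on the curve. In higher genus, every essential isotopy class contains curves spanning no embedded $H$-disk. Our disks are innermost rather than minimizing: we show that, contrary to a published claim, minimizing $H$-disks need not be embedded, even in the unit ball of $\BR^3$.
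\end{abstract}

\maketitle

\section{Introduction}

Meeks and Yau \cite{MY1,MY2} gave Dehn's Lemma a geometric form. If a Jordan curve in the boundary of a mean convex $3$-manifold $M$ is nullhomotopic in $M$, then its least area disks are embedded. For constant mean curvature $H>0$, the classical theory produces disks which may intersect themselves \cite{Hi,HK,Gu}, while geometric measure theory produces embedded surfaces of unknown topology (see e.g.\ \cite{Ei}). It is hard to have both properties at once. Sarnataro and Stryker \cite{SS} showed that minimizing in an isotopy class gives only $C^{1,1}$ surfaces, whose sheets may merge along minimal pieces. The closed surfaces of controlled genus recently found by Gaia and Li \cite{GL} are branched immersions.

Call $M$ {\em $H_0$-convex} if $\partial M$ has inward mean curvature at least $H_0>0$. The main theorem of Coskunuzer \cite{C1} states that if $H_2(M)=0$, and $\Gamma\subset\partial M$ is nullhomotopic in $M$ and separates $\partial M$, then for $H<H_0$ minimizing $H$-disks spanning $\Gamma$ exist and are embedded. In \cite[Section 5.2]{C1} he asks whether embedded $H$-disks, minimizing or not, exist without the two homological assumptions.

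We answer this question for every compact $M$ and every isotopy class of curves. The answer does not involve the homology of $M$, and it shows that the theorem of \cite{C1} has to be corrected.

\begin{thm}\label{main}
Let $M$ be a compact $H_0$-convex $3$-manifold, and let $T$ be a component of $\partial M$. Let $\cc$ be an isotopy class of Jordan curves in $T$ which are nullhomotopic in $M$.
\begin{itemize}
\item[(i)] If $\cc$ is inessential in $T$, then for every $H\in(0,H_0)$, every curve in $\cc$ bounds an embedded stable $H$-disk in $M$.
\item[(ii)] If $\cc$ is essential and $T$ is a torus, there is $H^*\in(0,H_0]$ with the following property. For $0<H<H^*$, every curve in $\cc$ bounds an embedded stable $H$-disk in $M$. For $H^*<H<H_0$, no curve in $\cc$ bounds an embedded $H$-disk in $M$.
\item[(iii)] If $\cc$ is essential and $T$ has genus at least $2$, then for every $H\in(0,H_0)$, some smooth curve in $\cc$ bounds no embedded $H$-disk in $M$.
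\end{itemize}
In all three cases, each smooth $\Gamma\in\cc$ bounds an embedded $H$-disk for all $H>0$ below a positive constant depending on $\Gamma$.
\end{thm}

The curves in (i) and (ii) are only assumed to be continuous. Existence in both cases comes from the next theorem, which needs convexity on just one side of the curve, and controls the topology in any genus.

\begin{thm}\label{inner}
Let $M$ be a compact (or homogeneously regular) $3$-manifold, let $H>0$, and let $S\subset\partial M$ be compact. Assume that the inward mean curvature of $\partial M$ is greater than $H$ on $S$, and greater than $-H$ everywhere.
\begin{itemize}
\item[(a)] If $S$ is a smooth subsurface, then $\partial S$ bounds a compact, smoothly embedded, stable $H$-surface $\Sigma$ with first Betti number $b_1(\Sigma)\le b_1(S)$.
\item[(b)] If $S$ is a disk bounded by an arbitrary Jordan curve, then $\partial S$ bounds an embedded stable $H$-disk.
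\end{itemize}
\end{thm}

This gives an embedded version of Rellich's conjecture \cite{BC}; compare \cite[Corollary 4.3]{C1}.

\begin{cor}\label{rellich}
Let $M$ be compact and $H_0$-convex, and let $H\in(0,H_0)$. Every Jordan curve in a sphere component of $\partial M$ bounds two different embedded stable $H$-disks.
\end{cor}

A separating meridian of a genus two handlebody satisfies all the assumptions of \cite[Theorem 1.1]{C1}, so Theorem \ref{main}(iii) contradicts that statement. In fact its embeddedness claim already fails in the unit ball $\B\subset\BR^3$. Hence Theorem \ref{main}(i) does not follow from \cite{C1} even for $\B$, and ``stable'' cannot be replaced by ``minimizing'' in our results.

\begin{thm}\label{ball}
For every $H\in(0,1)$ there is a smooth Jordan curve $\Gamma\subset\partial\B$ such that, for either orientation of $\Gamma$, no minimizing $H$-disk in $\B$ spanning $\Gamma$ is embedded.
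\end{thm}

\noindent{\em Outline of the proofs:} Among all $H$-surfaces spanning $\partial S$ whose mean curvature vector points away from $S$, we take the one closest to $S$. If the region between the two had extra topology, it would have a double cover containing two copies of $S$. We solve a minimization problem in the cover using only one copy. Since $H>0$, the solution is disjoint from its translate. So it projects to an embedded surface still closer to $S$, which is absurd. For nonexistence, we put two nested thin hairpins in the curve. An $H$-disk has to fill each with a narrow strip, and the two strips bend through each other.

For $H=0$, extremal solutions were shown to be disks in \cite{MY2,Li}, by using least area disks. Outermost surfaces are a standard tool in general relativity \cite{AM}, and their topology has been studied through covering spaces in \cite{MSY,EGP}. Double covers entered the proof of Dehn's Lemma in \cite{SW}. The topological monotonicity of mean curvature flow \cite{W1} suggested Theorem \ref{inner}, although we use no flow. The collision of two oppositely curved sheets is the phenomenon seen in \cite[Section 5.4]{C1} and \cite[Section 3.2]{SS}; the point of the hairpins is to force it on every solution.

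Section 2 fixes notation and lists the results we quote. Section 3 contains the existence theorems, and Section 4 the nonexistence theorems. We close with some remarks in Section 5.

\section{Preliminaries}

All $3$-manifolds are oriented and Riemannian, and $\partial M$ is smooth. We call $M$ {\em homogeneously regular} if it is a closed domain in a complete manifold with bounded curvature and positive injectivity radius. We write $M^\circ$ for the interior of $M$, $\BD$ for the open unit disk, $|\cdot|$ for area and $\|\cdot\|$ for volume. The distance to $\partial M$ is $z$. Near $\partial M$, the words ``vertical'' and ``up'' refer to $\nabla z$, and functions on $\partial M$ are extended to be constant on vertical segments. Throughout, $H>0$.

\subsection{$H$-disks} \

An {\em $H$-surface} $\Sigma$ has mean curvature vector $H\nu$, where $\nu$ is a unit normal; thus $\dv_\Sigma\nu=-2H$. For a function $f$ on $M$,
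\begin{equation}\label{lap}
\Delta_\Sigma f=\tr_{T\Sigma}\nabla^2f+2H\langle\nabla f,\nu\rangle .
\end{equation}
We call $\Sigma$ {\em stable} if $\int_\Sigma|\nabla\phi|^2-(|A|^2+\mathrm{Ric}(\nu,\nu))\phi^2\geq0$ for all $\phi$ with compact support in its interior.

An {\em embedded $H$-disk} $D$ with boundary $\Gamma$ is the image of a continuous injective map $\ov\BD\to M$ which sends $\partial\BD$ onto $\Gamma$ and immerses $\BD$ as an $H$-surface.

\begin{lem}[Maximum principle, see \cite{Gu}]\label{max}
Suppose that $\Sigma_2$ touches $\Sigma_1$ at an interior point, and lies on the side of $\Sigma_1$ to which a common normal $N$ points. Then the mean curvatures with respect to $N$ satisfy $H_1\le H_2$ there. If both are equal to the same constant, the surfaces coincide near that point.
\end{lem}

Since $H>0$, this has the following consequence.
\begin{itemize}
\item[$(*)$] {\em Two $H$-surfaces cannot touch with their normals $\nu$ pointing toward each other.}
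\end{itemize}

If $M$ is $H_0$-convex and $H<H_0$, an embedded $H$-disk $D$ with $\Gamma\subset\partial M$ meets $\partial M$ only in $\Gamma$. The normal $\nu$ orients $D$, and hence $\Gamma$. This distinguishes a {\em negative} and a {\em positive side} of $\Gamma$ in $\partial M$. A short arc crossing $\Gamma$ from the negative to the positive side, pushed into $M^\circ$ with its ends fixed, crosses $D$ algebraically once in the direction $\nu$.

\subsection{The functional $\I_H$} \

Let $S\subset\partial M$ be a compact smooth subsurface. For a set $E\subset M^\circ$ of finite perimeter, put
$$\I_H(E)=\Per(E)+\int_{\partial M}|1_E-1_S|+2H\|E\|,$$
where $\Per$ is the perimeter in $M^\circ$, and $1_E$ on $\partial M$ denotes the trace. If $E$ is bounded by $S$ and a surface $\Sigma$, this is the quantity $|\Sigma|+2H\|E\|$ used in \cite{C1}. We use the standard compactness and lower semicontinuity theorems \cite{Gi}, and the inequalities
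\begin{align}
\I_H(E\cup F)+\I_H(E\cap F)&\le\I_H(E)+\I_H(F),\label{sub}\\
\Per(E-F)+\Per(F-E)&\le\Per(E)+\Per(F).\label{posi}
\end{align}

Let $U\subset M^\circ$ be open with $\partial U\cap M^\circ$ smooth. Let $Y$ be a unit vector field which equals the outer normal of $U$ on $\partial U\cap M^\circ$. The divergence theorem on $U-E$ and on $U\cap E$ gives
\begin{align}
\I_H(E\cup U)&\le\I_H(E)+\int_{U-E}(\dv Y+2H)&&\text{if }\partial U\cap\partial M\subset S,\label{add}\\
\I_H(E-U)&\le\I_H(E)+\int_{U\cap E}(\dv Y-2H)&&\text{if }|\partial U\cap S|=0.\label{cut}
\end{align}
Here $Y$ need only be defined near the closure of the domain of integration.

\subsection{Regularity results} \

\begin{lem}[\cite{Mg}]\label{reg}
A set which locally minimizes $\Per+2H\|\cdot\|$ in an open $3$-manifold agrees a.e.\ with an open set bounded by a smooth embedded $H$-surface, with $\nu$ pointing outward.
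\end{lem}

\begin{lem}[\cite{Si,RST}]\label{est}
Let $\Sigma$ be an $H$-surface in a fixed compact set, complete away from $\Gamma$. Let $q\in\Sigma$ and $0<r\le\min\{1,\mathrm{dist}(q,\Gamma)\}$. Then $|\Sigma\cap B_r(q)|\geq cr^2$. If $\Sigma$ is stable, then $|A|(q)\le C/r$. The positive constants $c,C$ do not depend on $\Sigma$ or $\Gamma$.
\end{lem}

\begin{lem}[\cite{Al}]\label{allard}
Let $\Gamma$ be a smooth curve, and let $\Sigma$ be a surface of finite area and bounded mean curvature, properly embedded in the complement of $\Gamma$. At each $p\in\Gamma$ the density of $\Sigma$ exists, and the tangent varifolds are cones. If the density is $\frac12$, then near $p$, $\Sigma\cup\Gamma$ is a $C^{1,\alpha}$ surface with boundary $\Gamma$.
\end{lem}

\begin{lem}[\cite{MY1,MY2,Mo,HH}]\label{my}
Let $M$ be compact and $H_0$-convex, and let $\Gamma\subset\partial M$ be a smooth Jordan curve, nullhomotopic in $M$. The least area disks spanning $\Gamma$ form a nonempty set which is compact in the smooth topology. They are smooth, properly embedded, and transverse to $\partial M$.
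\end{lem}

\section{Existence of embedded $H$-disks}

Until the end of Section \ref{jordan}, $M$, $H$ and $S$ are as in Theorem \ref{inner}, and $\Gamma=\partial S$. In the first two subsections $S$ is smooth.

\subsection{Inward minimizing regions} \

\begin{defn}
An {\em $H$-region over $S$} is a bounded open set $W\subset M^\circ$ such that:
\begin{itemize}
\item $\Sigma=\partial W\cap M^\circ$ is a smooth embedded $H$-surface, $W$ lies on one side of it, and $\nu$ points out of $W$;
\item $W$ agrees with $M^\circ$ in a neighborhood of $S-\Gamma$, and misses a neighborhood of $\partial M-S$.
\end{itemize}
A set $E$ is {\em inward minimizing} if $\I_H(E)\le\I_H(F)$ for all $F\subset E$. We let $\C(S)$ be the collection of inward minimizing $H$-regions over $S$.
\end{defn}

An inward minimizing set satisfies $\I_H(E)\le\I_H(\emptyset)=|S|$. If $M$ is noncompact, let $v(r)=\|E-B_r\|$ for concentric balls $B_r\supset S$. Comparison with $E\cap B_r$ shows that the full perimeter of $E-B_r$, plus $2Hv$, is at most $-2v'$. The Sobolev inequality then gives $v^{2/3}\le-Cv'$. As $v\le|S|/2H$, all inward minimizing sets lie in one compact set $M_0$. If $M$ is compact, put $M_0=M$.

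Choose a smooth compactly supported function $\rho$ on $\partial M$ which is positive exactly on $S-\Gamma$, is negative at the points of $\partial M-S$ near $M_0$, and has $d\rho\neq0$ on $\Gamma$. Put
$$U^\pm=\{0<z<\pm\rho\}.$$
After multiplying $\rho$ by a small constant, the level sets of $z\mp\rho$ in $\ov{U^\pm}$ have upward mean curvature greater than $\pm H$.

\begin{lem}\label{barrier}
Every $H$-region over a subsurface $S'\supset S$ contains $U^+$. Every $H$-region over $S$ is disjoint from $U^-$.
\end{lem}

\begin{proof}
It suffices to show that the boundary surface $\Sigma$ misses $U^\pm$. Otherwise $\pm\rho-z$ has a positive maximum on $\Sigma\cap U^\pm$, at a point $q$. There $\Sigma$ touches a level set from above, and the vertical segment below $q$ misses $\Sigma$. In the first case this segment lies in the region, so $\Sigma$ has upward mean curvature $H$ at $q$. In the second case it lies outside, and the upward mean curvature is $-H$. Both contradict Lemma \ref{max}.
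\end{proof}

\begin{lem}\label{minimize}
Let $K$ be $M^\circ$, or a finite intersection of $H$-regions over subsurfaces containing $S$. Then $\I_H$ has a minimizer $E$ among the subsets of $K$, and $E\in\C(S)$.
\end{lem}

\begin{proof}
A minimizer exists by the direct method. It is inward minimizing, and so bounded. We have $U^+\subset K$. Applying \eqref{add} and \eqref{cut} with the upward normals of the level sets above, we get $U^+\subset E$ and $E\cap U^-=\emptyset$.

By Lemma \ref{reg}, it remains to see that the constraint plays no role near a point $q\in\ov K\cap M^\circ$. Let $F$ differ from $E$ only in a small ball about $q$, and let $W'$ be one of the regions defining $K$, with $q\in\partial W'$. On a small disk in $\partial W'$, the Dirichlet problem for the Jacobi operator is invertible, and there is a positive Jacobi field. By the implicit function theorem, this disk is a leaf of a local foliation by $H$-surfaces. The field $Y=-\nu$ has $\dv Y=2H$, so \eqref{cut} with $U=M^\circ-\ov{W'}$ gives $\I_H(F\cap W')\le\I_H(F)$. Doing this for each such $W'$, we get $\I_H(E)\le\I_H(F\cap K)\le\I_H(F)$.
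\end{proof}

\begin{lem}\label{compact}
Let $W_n\in\C(S_n)$ lie in a fixed compact set. Then the surfaces $\Sigma_n=\partial W_n\cap M^\circ$ are stable, and
\begin{equation}\label{area}
|\Sigma_n|\le|S_n|,\qquad|\Sigma_n\cap B_r(p)|\le Cr^2\quad\text{for all }p\in M,\ r>0.
\end{equation}
Along a subsequence, $W_n$ converges in $L^1$ to an open set $W$, and $\Sigma_n$ converges locally smoothly in $M^\circ$, with multiplicity one, to the embedded stable $H$-surface $\partial W\cap M^\circ$.
\end{lem}

\begin{proof}
For \eqref{area}, compare $W_n$ with $\emptyset$ and with $W_n-B_r(p)$. Inward variations give the stability inequality for functions of one sign. It is unchanged when $\phi$ is replaced by $|\phi|$, so it holds for all $\phi$.

By Lemma \ref{est} and \eqref{area}, near any $q\in M^\circ$ a subsequence of $\Sigma_n$ consists of a fixed number of disjoint, smoothly converging graphs. Suppose that at least two of the limits pass through $q$. These are tangent at $q$, so the corresponding graphs are ordered. Take two consecutive ones. If the layer between them lies outside $W_n$, their limits contradict $(*)$. If it lies in $W_n$, delete the part of the layer over a disk of radius $r$ about $q$. As $n\to\infty$, this removes area $2\pi r^2+o(r^2)$, adds area $O(r^3)$, and does not increase the volume. For small $r$ this contradicts inward minimality.
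\end{proof}

\begin{lem}\label{bdry}
If $W\in\C(S)$, then $\ov\Sigma=\Sigma\cup\Gamma$ is a compact smooth surface with boundary $\Gamma$, transverse to $\partial M$.
\end{lem}

\begin{proof}
Let $p\in\Gamma$ and $L=T_p\Gamma$, and take dilations of $\Sigma$ converging to a tangent cone at $p$. By Lemma \ref{est} and \eqref{area}, the convergence is smooth, with finite multiplicity, away from $L$. The link of the cone therefore consists of great circles, and of half great circles with ends on $L$. By Lemma \ref{barrier}, the cone lies in a wedge with edge $L$ which meets $T_p\partial M$ only in $L$. Hence it is a sum of $k$ half-planes bounded by $L$, counted with multiplicity.

Let $x$ be the coordinate along $L$, let $r$ be the distance to $L$, and fix a large number $\lambda$. In $\{|x|\le\lambda,\ 1/\lambda\le r\le2\}$ the dilated surfaces eventually consist of $k$ disjoint graphs. We order them starting from $S$. The layers which they determine lie alternately inside and outside $W$. The first is inside and the last is outside, so $k$ is odd.

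Suppose $k\geq3$. The layer between the second and third graphs lies in $W$. Let $\omega\in[0,\pi)$ be the angle between their limit half-planes. Delete from $W$ the tube $\{|x|<\lambda,\ r<1/\lambda\}$. Delete also the part of this layer where $|x|<\lambda$ and the linear coordinate along the bisector of the angle is less than $\cos(\omega/2)$. In the limit, this removes area at least $4\lambda-C$ and adds area at most $4\lambda\sin(\omega/2)+C$, including the change in the boundary term. Here $C$ is independent of $\lambda$. For large $\lambda$ this contradicts inward minimality.

So $k=1$. Lemma \ref{allard} and Schauder theory give smoothness, and the wedge gives transversality.
\end{proof}

\subsection{The innermost region} \

The following result contains Theorem \ref{inner}(a).

\begin{thm}\label{topology}
There is a region $W_S\in\C(S)$ which is contained in every $H$-region over every subsurface $S'\supset S$. It satisfies $H^1(\ov{W_S},S;\BZ_2)=0$, and its boundary surface satisfies $b_1(\ov\Sigma)\le b_1(S)$.
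\end{thm}

\begin{proof} \

\step{Step 1 - Construction of $W_S$:}
By Lemma \ref{minimize}, $\C(S)$ is nonempty. Take $W_n\in\C(S)$ with volumes tending to the infimum, and let $W$ be a limit as in Lemma \ref{compact}. By Lemma \ref{barrier}, $W$ is an $H$-region over $S$. If $F\subset W$, then \eqref{sub} gives
$$\I_H(W_n\cup F)\le\I_H(F)+\I_H(W_n)-\I_H(W_n\cap F)\le\I_H(F).$$
Since $W_n\cup F\to W$, we get $\I_H(W)\le\I_H(F)$. Thus $W$ is an element of $\C(S)$ of least volume. In particular, no other element of $\C(S)$ lies in $W$.

If $W'$ is an $H$-region over $S'\supset S$, then $W\cap W'$ contains an element of $\C(S)$ by Lemma \ref{minimize}. Hence $W\subset W'$. We set $W_S=W$.

\step{Step 2 - Minimizing in a double cover:}
By Lemma \ref{bdry}, $N=\ov W$ is a compact manifold with boundary $S\cup\Sigma$ and a corner along $\Gamma$. A class in $H^1(N,S;\BZ_2)$ is represented by a double cover $\pi:\wt N\to N$ together with a section over $S$. The class vanishes exactly when the section extends to $N$. Fix such a pair. Let $\sigma$ be the deck involution, let $S_1$ be the image of the section, and let $S_2=\sigma S_1$. For $E\subset\wt N^\circ$ and $j=1,2$, put
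$$\I^j(E)=\Per(E)+\int_{\partial\wt N}|1_E-1_{S_j}|+2H\|E\|.$$
Let $E_1$ minimize $\I^1$. Then $E_2=\sigma E_1$ minimizes $\I^2$.

The set $\ov{U^+}$ deformation retracts to $S$, so it has a lift containing $S_1$. By \eqref{add}, $E_1$ contains this lift of $U^+$. For small $\delta$, the set $V=N\cap\{z<\delta\}$ also deformation retracts to $S$, and $\dv\nabla z<0$ on $V$. By \eqref{cut} with $Y=\nabla z$, $E_1$ misses the lift of $V$ which contains $S_2$.

Near a point not in $S_1\cup S_2$, we can use $\pi$ to identify $\wt N$ with a part of $\ov W\subset M$. The boundary term then counts the part of $\partial E_1$ on $\Sigma$ as ordinary perimeter. So the last paragraph of the proof of Lemma \ref{minimize} applies. It shows that away from $S_1\cup S_2$, $E_1$ is bounded by a smooth $H$-surface with $\nu$ pointing outward, even where it touches $\pi^{-1}(\Sigma)$.

\step{Step 3 - $\ov{E_1}$ and $\ov{E_2}$ are disjoint:}
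Replacing $E_1$ by $E_1-E_2$ does not change its trace on $S_1$, and can only decrease its trace elsewhere. The same holds with the indices exchanged. By \eqref{posi},
$$\I^1(E_1-E_2)+\I^2(E_2-E_1)\le\I^1(E_1)+\I^2(E_2)-4H\|E_1\cap E_2\|.$$
Minimality forces $E_1\cap E_2=\emptyset$. The closures do not meet on $S_1\cup S_2$ by Step 2, and they do not meet elsewhere by $(*)$.

\step{Step 4 - Projection:}
By Step 3, $\pi$ is injective on a neighborhood of $\ov{E_1}$. Also $U^+\subset\pi(E_1)\subset W$. Hence $\pi(E_1)$ is an $H$-region over $S$, and $\I_H(\pi(F))=\I^1(F)$ for every $F\subset E_1$. It follows that $\pi(E_1)\in\C(S)$. By Step 1, $\pi(E_1)=W$. So $\pi:\ov{E_1}\to N$ is a homeomorphism, and its inverse extends the given section. This proves $H^1(N,S;\BZ_2)=0$.

With $\BZ_2$ coefficients, we now have $H_1(N,S)=0$, and $H_2(N,\ov\Sigma)=0$ by Lefschetz duality. Thus $H_1(S)\to H_1(N)$ is onto and $H_1(\ov\Sigma)\to H_1(N)$ is injective. Therefore $b_1(\ov\Sigma)\le b_1(S)$.
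\end{proof}

In particular, if $S$ is a smooth disk, then the component of $\ov\Sigma$ containing $\Gamma$ is a disk.

\subsection{Arbitrary Jordan curves}\label{jordan} \

We exhaust $S$ by smooth disks, as is done at infinity in \cite{C2}. The main issue is continuity at the boundary.

\begin{proof}[Proof of Theorem \ref{inner}(b)]
The theorems of Riemann and Carath\'eodory give a homeomorphism $\psi:\ov\BD\to S$ which is conformal in $\BD$. Let $\psi_n(w)=\psi((1-\frac1n)w)$, $S_n=\psi_n(\ov\BD)$, $\Gamma_n=\partial S_n$ and $W_n=W_{S_n}$. Let $D_n\subset\partial W_n$ be the $H$-disk bounded by $\Gamma_n$.

Choose a smooth subsurface $S'\supset S$ on which the mean curvature still exceeds $H$. By Theorem \ref{topology}, $W_n\subset W_{S'}$. Pass to a subsequence as in Lemma \ref{compact}, with limit $W$, and let $\Sigma=\partial W\cap M^\circ$.

\step{Step 1 - A subharmonic function:}
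For small $\delta,c>0$ we have $\Delta_Mz\le-2H-2c$ on $\ov{W_{S'}}\cap\{z\le\delta\}$. Since $\nabla^2z(\nabla z,\cdot)=0$, we have $|\nabla^2z(\nu,\nu)|\le C|\nabla^{D_n}z|^2$. So \eqref{lap} gives $\Delta_{D_n}z\le-2c+C|\nabla^{D_n}z|^2$ there. Decrease $\delta$ until $C\delta\le2$. Then $g=(\delta-z)_+^3$ satisfies
\begin{equation}\label{subh}
\Delta_{D_n}g\geq6c\,(\delta-z)_+^2 .
\end{equation}

\step{Step 2 - Small curves bound small subdisks:}
We claim that the diameter of a closed subdisk $G\subset D_n$ tends to $0$ with the diameter of $\partial G$, uniformly in $n$.

Suppose first that $\partial G\subset B_r(p)$, with $p\in\partial M$ and $r$ small. By \eqref{area} and the coarea formula, there is $r'\in(r,2r)$ such that $G'=G-B_{r'}(p)$ has smooth boundary of length at most $Cr$. Integrating \eqref{subh} over $G'$ gives $|G'\cap\{z\le\delta/2\}|\le Cr$. If $G$ contains a point at distance $s\in[4r,\delta/4]$ from $p$, then Lemma \ref{est}, in the ball of radius $s/2$ about that point, gives $s^2\le Cr$. As $G$ is connected, $G\subset B_{C\sqrt r}(p)$.

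Now fix $r$, and let $\partial G$ have diameter $\e\ll r$. If the first case does not apply, then $\partial G\subset\{z\geq r/2\}$. By the curvature estimate, $\partial G$ lies in a graphical disk in $D_n$ of diameter at most $C\e$. Then so does $G$. The claim follows.

\step{Step 3 - Convergence:}
Let $u_n:\ov\BD\to D_n$ be the conformal diffeomorphism which agrees with $\psi_n$ at three fixed boundary points. The energies are bounded by \eqref{area}. By the Courant--Lebesgue lemma, for $w\in\ov\BD$ and small $t$ there is $s\in(t,\sqrt t)$ such that $u_n(\partial B_s(w)\cap\ov\BD)$ has length at most $C|\log t|^{-1/2}$. If this curve has ends on $\Gamma_n$, they cut off an arc of $\Gamma_n$ of uniformly small diameter, because $\psi_n\to\psi$. By the three point condition, that arc is $u_n(B_s(w)\cap\partial\BD)$. In either case, Step 2 shows that $u_n(B_s(w)\cap\ov\BD)$ is uniformly small.

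So a subsequence converges uniformly on $\ov\BD$ to a map $u$ of finite energy, which maps $\partial\BD$ monotonically onto $\Gamma$.

\step{Step 4 - $u$ is an embedding:}
The function $g\circ u\le\delta^3$ is subharmonic. If $u$ sent an interior point to $\partial M$, then $z\circ u$ would vanish identically. By \eqref{subh}, we would have $\Delta(g\circ u_n)\geq c'|\nabla u_n|^2$ for large $n$, with $c'>0$, while $g\circ u_n$ tends to a constant. Then $\nabla u_n\to0$ in $L^2_{loc}$ and $u$ would be constant, which it is not. Hence $u(\BD)\subset M^\circ$, and so $u(\BD)\subset\Sigma$.

The convergence to $\Sigma$ is smooth with multiplicity one. So on compact subsets of $\BD$, the maps $u_n$ followed by nearest point projection to $\Sigma$ are injective and quasiconformal, with dilatation tending to $1$. Their nonconstant limit $u$ is therefore injective and conformal on $\BD$.

Finally, suppose that $u$ has a constant value $p$ on an arc of $\partial\BD$. Let $\chi_k$ be the logarithmic cutoff function which is $1$ on $B_{1/k^2}(p)$ and $0$ outside $B_{1/k}(p)$. By \eqref{area},
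$$\int_\BD|\nabla(\chi_k\circ u)|^2\le\int_\Sigma|\nabla\chi_k|^2\le C/\log k.$$
Also $\chi_k\circ u\to0$ pointwise in $\BD$. So $\chi_k\circ u\to0$ in $W^{1,2}(\BD)$, although its trace is $1$ on the arc. This is impossible. Hence $u$ is injective, and $D=u(\ov\BD)$ is an embedded stable $H$-disk.
\end{proof}

Theorem \ref{main}(i) is a special case of what we have just proved.

\subsection{Rellich Conjecture} \

\begin{proof}[Proof of Corollary \ref{rellich}]
Apply Theorem \ref{inner}(b) to each of the two disks into which $\Gamma$ cuts the sphere. In the construction above, $S_n$ lies on the negative side of $\partial D_n$. The orientations converge with $u_n$, so $S$ lies on the negative side of $\partial D$. The two $H$-disks thus induce opposite orientations on $\Gamma$, and they are different.
\end{proof}

\subsection{Small mean curvature} \

From now on, $M$ is compact and $H_0$-convex. The last assertion of Theorem \ref{main} follows from an argument of Tomi \cite{To}.

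\begin{lem}\label{small}
A smooth Jordan curve $\Gamma\subset\partial M$ which is nullhomotopic in $M$ bounds an embedded $H$-disk for all sufficiently small $H>0$.
\end{lem}

\begin{proof}
Fix $p\in\Gamma$ and a side of $\Gamma$ in $\partial M$. By Lemma \ref{my}, some least area disk $D$ maximizes the angle made with that side at $p$. For small $w\in C^{2,\alpha}(D)$ vanishing on $\Gamma$, the normal graph of $w$ is an embedded disk in $M$. Let $\mathcal H(w)$ be its mean curvature. We solve $\mathcal H(w)=h$ with $h\in\BR$. If the Jacobi operator of $D$ is invertible, the implicit function theorem does this for all small $h$.

Otherwise, as $D$ is stable, the kernel is spanned by a function $\phi$ which is positive in the interior. Since $\int\phi\neq0$, the linearization of $(w,h)\mapsto\mathcal H(w)-h$ is onto, with kernel spanned by $(\phi,0)$. So the solutions near $0$ form a curve $(w_t,h_t)$ with $w_t=t\phi+o(t)$. If $h_t\equiv0$, all the graphs have the area of $D$, and are least area disks. By Hopf's lemma for $\phi$, their angle at $p$ has nonzero derivative in $t$, contrary to the choice of $D$. So $h_t\not\equiv0$, and $|h_t|$ takes all small positive values.
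\end{proof}

\subsection{Meridians of a torus} \

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $H^*$ be the supremum of the numbers $H'\in(0,H_0)$ for which some curve in $\cc$ bounds an embedded $H'$-disk. By Lemma \ref{small}, $H^*>0$. Given such a disk $D_0$, a number $H\in(0,H')$ and a curve $\Gamma\in\cc$, we have to find an embedded stable $H$-disk spanning $\Gamma$.

\step{Step 1 - A smooth meridian disk:}
Let $z$ now denote the distance to $T$. Choose a small $t>0$ such that $\{z=t\}$ is transverse to $D_0$, and the tori $\{z=s\}$ with $s\le t$ have mean curvature greater than $H'$. By Lemma \ref{max}, $z|_{D_0}$ has no interior local minimum in $\{z\le t\}$. So the components of $D_0\cap\{z\geq t\}$ are disks. Their boundaries are disjoint curves in a torus, and their sum is homologous to $\partial D_0$ in the collar. Hence one of these disks, $D'$, has boundary parallel to $\cc$.

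\step{Step 2 - A barrier in the cyclic cover:}
Extend $D'$ vertically down to $T$. The resulting disk does not separate $M$, and it determines an infinite cyclic cover $\wh M$. Let $\tau$ be the generator of the deck group which moves in the direction of the mean curvature vector of $D'$. Let $\wh M^+$ be the half of $\wh M$ on this side of a fixed lift of the disk. The torus $T$ lifts to a cylinder $\wh T$, and the other boundary components lift homeomorphically.

Choose a smooth function $\zeta:\wh T\to[0,t]$ with $\zeta\circ\tau\le\zeta$, which equals $t$ near the fixed lift and vanishes far out in $\wh M^+$. By making the transition long, we can make its first two derivatives as small as we wish. Then $X_0=\wh M^+\cap\{z\geq\zeta\}$ satisfies $\tau X_0\subset X_0$. Its faces have inward mean curvature greater than $H$, and its only edge, along $\partial D'$, has angle less than $\pi$.

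We round off this edge. Write $X_0=\{f_1\geq0,f_2\geq0\}$ near the edge, and replace it there by
$$\{f_1+f_2\geq\e\,\mu((f_1-f_2)/\e)\},$$
where $\mu$ is smooth, $\mu(s)=|s|$ for $|s|\geq1$, and $\mu''>0$ on $(-1,1)$. The new mean curvature is a bounded term plus a nonnegative term comparable to $\mu''/\e$. The first exceeds $H$ where $|\mu'|$ is near $1$, and the second is large elsewhere. For small $\e$ we get a smooth homogeneously regular domain $X$, with boundary mean curvature greater than $H$, and with $\tau X\subset\tau X_0\subset X$.

\step{Step 3 - Projection to $M$:}
Lift $\Gamma$ to a Jordan curve $\wh\Gamma$ far out in the part of $\wh T$ where $\zeta=0$. It bounds a disk $S\subset\partial X$. Apply the construction of Section \ref{jordan} in $X$. We get regions $W_n\to W$ and an embedded stable $H$-disk $D\subset\partial W$ spanning $\wh\Gamma$.

Fix $k\geq1$. The interior of $\tau^k\ov{W_n}\cup(X-\tau^kX)$ is an $H$-region in $X$. It lies over the disk in $\partial X$ bounded by $\tau^k\Gamma_n$, together with finitely many closed components of $\partial X$. For large $n$ this disk contains $S_n$, because $\tau^k\wh\Gamma$ is disjoint from $S$. By Theorem \ref{topology}, this region contains $W_n$. In the limit,
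$$W\subset\tau^k\ov W\cup(X-\tau^kX).$$
So at a common interior point, $D$ and $\tau^kD$ would touch from one side with the same normal $\nu$. By Lemma \ref{max} they would coincide, but their boundaries are disjoint. Hence $D$ is disjoint from all its translates, and it projects to an embedded stable $H$-disk spanning $\Gamma$.
\end{proof}

\section{Nonexistence of embedded $H$-disks}

In this section, $M$ is compact and $H_0$-convex, and $H\in(0,H_0)$ is fixed.

\subsection{Hairpins} \

Let $(x,y)$ be Fermi coordinates along a short smooth arc in $\partial M$. In the coordinates $(x,y,z)$ the metric is Euclidean at each point of the $x$-axis. For small $\ell$, define a box and a segment in it by
\begin{gather*}
Q=\{-\ell<x<2\ell,\ |y|<\ell,\ 0\le z<\ell\},\\
\alpha=\{-\ell<x\le\ell,\ y=z=0\}.
\end{gather*}
A {\em hairpin of width $\e$} is a smooth embedded arc in $Q\cap\partial M$ formed by the two segments $\{y=\pm\e,\ x\le\ell\}$ and an arc in $\{x\geq\ell\}$ which joins them within distance $2\e$ of $(\ell,0,0)$. Its {\em inside} is the side containing the origin.

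Fix disjoint hairpins $\gamma_n^{out}$ and $\gamma_n^{in}$ of widths $\e_n>\e_n'$, where $\e_n\to0$ and $\e_n'/\e_n\to1$. We call the part of $Q\cap\partial M$ between them the {\em channel}. In the next two lemmas, $D_n$ is any sequence of embedded $H$-disks with $\partial D_n\subset\partial M$ and
$$\partial D_n\cap Q=\gamma_n^{out}\cup\gamma_n^{in}.$$

We have no bounds on the area or the curvature of $D_n$. Instead we apply the maximum principle to a limit set, in the spirit of White \cite{W2}.

\begin{lem}\label{isolate}
A subsequence of $D_n\cap Q$ converges, as closed subsets of $Q$, to $\alpha\cup Z$, where $Z$ is closed in $Q$ and disjoint from $\partial M$.
\end{lem}

\begin{proof}
Pass to a convergent subsequence, and let $Z$ be the closure in $Q$ of the limit set minus $\alpha$. Suppose that $f$ is smooth and $f|_Z$ has a local maximum at $q\notin\alpha$. Then $f-|\cdot-\,q|^4$ has local maxima on $D_n$ at interior points tending to $q$. By \eqref{lap}, there is a plane $P$ at $q$ with
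\begin{equation}\label{visc}
\nabla f\perp P,\qquad\tr_P\nabla^2f\le2H|\nabla f|.
\end{equation}
If $\nabla f\neq0$, this says that the level set of $f$ has mean curvature at most $H$ with respect to $-\nabla f$. Taking $f=-z$, we get $Z\cap\partial M\subset\alpha$.

Assume that $Z\cap\alpha\neq\emptyset$. For the rest of this proof, move the origin to the point of $Z\cap\alpha$ where $x$ is largest. Then \eqref{visc} is available at all points of $Z$ off the ray $R=\{x\le0,\ y=z=0\}$. Let $A$ be the closed cone of all limits $\lim\lambda_kq_k$ with $q_k\in Z$ and $\lambda_k\to\infty$.

\step{Step 1 - $A-\{0\}$ lies in an open half-space:}
Let $f=l-c(x^2+y^2)-z$, where $l$ is one of $tx$, $ty$, $-ty$. Take $c>0$ small, and then $t>0$ much smaller. Then $\{f\geq0,\ z\geq0\}$ is a compact set close to the origin, and on it the level sets of $f$ have upward mean curvature greater than $H$. As $f\le0$ on $R$, \eqref{visc} rules out a positive maximum of $f|_Z$. So $f\le0$ on $Z$, and
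$$A\subset\{z\geq tx,\ z\geq t|y|\}.$$
In particular, $2z-tx>0$ on $A-\{0\}$.

\step{Step 2 - $A\subset R$:}
Suppose not. Then there is a spherical cap of radius $\theta<\pi/2$ which contains $A\cap S^2$ and has a point $a\in A-R$ on its boundary. This is clear if $A\cap S^2$ is a single point. Otherwise take a smallest cap containing $A\cap S^2$; its boundary meets $A$ at least twice.

Let $e$ be the center of the cap, and let $f(q)=|q|\cos\theta-\langle q,e\rangle$. Then $f\le0$ on $A$ and $f(a)=0$. The Euclidean Hessian of $f$ at $a$ has trace at least $\cos\theta$ on every plane. Choose $\lambda_kq_k\to a$. All limit points of the sets $\lambda_kZ$ lie in $A$, so $f-|\cdot-\,a|^4$ has local maxima on $\lambda_kZ$ at points tending to $a$. There \eqref{visc} holds with $H/\lambda_k$ in place of $H$, for metrics tending to the Euclidean one. This gives $\cos\theta\le0$, a contradiction.

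\step{Step 3 - $Z$ has no cusp:}
By Step 2, $y^2+z^2\le x^2/100$ on $Z$ near the origin. By its definition, $Z$ contains points $(x_0,y_0,z_0)\notin\alpha$ arbitrarily near the origin. These have $z_0>0$, and so $x_0\neq0$. Consider
$$f=y^2+z^2-\tfrac12(x-x_0)^2$$
on the compact part of $Z$ near the origin where $|x-x_0|\le|x_0|/2$. It is positive at $(x_0,y_0,z_0)$, negative where $|x-x_0|=|x_0|/2$, and nonpositive on $R$. So $f|_Z$ has a local maximum off $R$. At that point $\tr_P\nabla^2f\geq1-o(1)$ for every plane $P$, and $|\nabla f|=o(1)$, as $x_0\to0$. This contradicts \eqref{visc}.
\end{proof}

\begin{lem}\label{cross}
Suppose that the channel lies on the negative side of $\partial D_n$ along both hairpins. Then for all large $n$, the two hairpins are joined by a path in $D_n\cap Q$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence as in Lemma \ref{isolate}, the hairpins lie in different components $D^{out}$ and $D^{in}$ of $D_n\cap Q$. The interior of each is a connected properly embedded surface in the open box. So each divides $Q$ into two sides, and we call the one into which $\nu$ points {\em positive}. By assumption, the outside of $\gamma_n^{out}$ is on the positive side of $D^{out}$, and its inside is on the negative side. The inside of $\gamma_n^{in}$ is on the positive side of $D^{in}$, and its outside is on the negative side.

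Let $\kappa>H$ be the mean curvature of $\partial M$ at the origin. Put $a=\kappa-\frac H2$, $b=\kappa+\frac H2$, and
$$f=z-a(\e_n^2-y^2)-\tfrac H4x^2,\qquad g=b(\e_n'^{\,2}-y^2)-\tfrac H4x^2-z.$$
The level sets of $f$ and $g$ do not depend on $n$. Their upward mean curvatures at the origin are $\kappa-a+\frac H4=\frac34H$ and $\kappa-b-\frac H4=-\frac34H$. Choose $h<\ell$ so small that both mean curvatures lie in $(-H,H)$ throughout $Q'=\{|x|,|y|\le h,\ 0\le z\le h\}$, and $Q'\cap Z=\emptyset$. Then $y$ and $z$ tend to $0$ uniformly on $D_n\cap Q'$. In particular, for large $n$ the faces $|y|=h$ and $z=h$ of $Q'$ miss $D_n$. They lie on the positive side of $D^{out}$.

\step{Step 1 - $f\le0$ on $D^{out}\cap Q'$:}
We have $f=0$ on the hairpin in $Q'$, and for large $n$, $f<0$ on $D^{out}\cap Q'\cap\{|x|=h\}$. So a positive maximum would occur at an interior point $q$. The vertical segment from $q$ to the top of $Q'$ meets $D^{out}$ only at $q$. Hence $\nu(q)$ points up. Then $D^{out}$ has upward mean curvature $H$, and it touches a level set of $f$ from below. This contradicts Lemma \ref{max}.

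\step{Step 2 - $g\le0$ on $D^{in}\cap Q'$:}
A positive maximum would occur at an interior point $q$ with $|y|<\e_n'$. The vertical segment below $q$ misses $D^{in}$ and ends inside $\gamma_n^{in}$. Hence $\nu(q)$ points down. Then $D^{in}$ has upward mean curvature $-H$, and it touches a level set of $g$ from above. This again contradicts Lemma \ref{max}.

\step{Step 3 - The sheets cross:}
The segment $\{x=y=0,\ 0\le z\le h\}$ joins the two sides of $D^{out}$, so it meets $D^{out}$ at some point $q$. By Step 1, $z(q)\le a\e_n^2$, which is less than $b\e_n'^{\,2}$ for large $n$. By Step 2, the segment from the origin to $q$ misses $D^{in}$. So $q$ is on the positive side of $D^{in}$, while $\gamma_n^{out}$ is on the negative side. Since $D^{out}$ is connected, it meets $D^{in}$, a contradiction.
\end{proof}

\subsection{Curves with two pairs of hairpins}\label{curves} \

Let $\Gamma_0\subset\partial M$ be a smooth Jordan curve. Let $\beta_1,\beta_2\subset\partial M$ be disjoint smooth embedded arcs which meet $\Gamma_0$ exactly at their endpoints, transversally. Assume that $\beta_1$ leaves and returns on one side of $\Gamma_0$, and $\beta_2$ on the other. Let $c_i$ be a loop formed by $\beta_i$ and an arc of $\Gamma_0$.

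Prolong $\beta_i$ slightly past its terminal point, across $\Gamma_0$, to an arc $\beta_i'$. Let $\Lambda=\Gamma_0\cup\beta_1'\cup\beta_2'$. Choose small disjoint boxes $Q_i$ such that $Q_i\cap\Lambda$ is the segment $\alpha$ of the box, and is a final piece of $\beta_i'$.

Now push a thin finger of $\Gamma_0$ along $\beta_i'-\beta_i$. Then push a slightly thinner finger from the initial point of $\beta_i$ along all of $\beta_i'$, so that it ends inside the first. Doing this for $i=1,2$, with widths $\e_n$ and $\e_n'$, we get smooth curves $\Gamma_n$ isotopic to $\Gamma_0$ and converging to $\Lambda$. Each meets $Q_i$ in a pair of hairpins as above. Along both hairpins, the channel in $Q_i$ is on the side of $\Gamma_n$ which corresponds to the side of $\beta_i$.

\begin{lem}\label{loop}
Let $O$ be an open subset of $M$ containing $\Lambda\cup\ov{Q_1}\cup\ov{Q_2}$, in which neither $c_1$ nor $c_2$ is contractible. Then for large $n$, $\Gamma_n$ bounds no embedded $H$-disk contained in $O$.
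\end{lem}

\begin{proof}
Suppose that there are such disks $D_n$ for infinitely many $n$. One of the two channels lies on the negative side of $\partial D_n$. Along a subsequence it is the one in a fixed box $Q_i$. By Lemma \ref{cross}, a path in $D_n\cap Q_i$ joins the two hairpins. Closing it up by a suitable arc of $\Gamma_n$ gives a loop in $D_n$ which, for large $n$, is freely homotopic in $O$ to $c_i$. But every loop in $D_n$ is contractible in $D_n\subset O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Take a smooth $\Gamma_0\in\cc$. Each component of $T-\Gamma_0$ has positive genus, so it contains two simple closed curves which cross exactly once. The intersection form vanishes on the kernel of $H_1(T)\to H_1(M)$. Hence each component contains a nonseparating simple closed curve which is not contractible in $M$.

If $\Gamma_0$ separates $T$, take one such curve on each side. If not, take two parallel copies of one such curve; removing the annulus between them leaves $T-\Gamma_0$ connected. In both cases we can join the two curves to opposite sides of $\Gamma_0$ by disjoint arcs. Let $\beta_i$ run out along the $i$-th arc, around the $i$-th curve, and back beside the arc. Then $c_1$ and $c_2$ are not contractible in $M$. Apply Lemma \ref{loop} with $O=M$.
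\end{proof}

\subsection{Minimizing $H$-disks in the ball} \

A {\em minimizing $H$-disk} in $\B$ is given by a minimizer of
$$\mathcal F_H(u)=\int_\BD|\nabla u|^2+\tfrac43H\,u\cdot(u_x\times u_y)$$
among maps into $\B$ spanning the oriented curve $\Gamma$. Minimizers exist for $H\le1$ \cite{Hi}. Let $u$ be a conformal parametrization of a properly embedded disk $D$. By the divergence theorem, $\mathcal F_H(u)$ differs by a constant from $2(|D|+2H\|W\|)$. Here $W$ is the region between $D$ and the component of $\partial\B-\Gamma$ selected by the orientation; see \cite[Lemma 2.2]{C1}. So Theorem \ref{ball} follows from the next statement.

\begin{thm}
Let $H\in(0,1)$. There is a smooth Jordan curve $\Gamma\subset\partial\B$ such that, for either choice of side, no properly embedded disk spanning $\Gamma$ minimizes $|D|+2H\|W\|$ among such disks.
\end{thm}

\begin{proof}
Let $\Gamma_0$ be the equator. It bounds two spherical caps of radius $1/H$ in $\B$. Take any arcs $\beta_1,\beta_2$ as in Section \ref{curves}, one in each hemisphere, and take the closed boxes disjoint from both caps. We show that $\Gamma=\Gamma_n$ works for large $n$.

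If not, then along a subsequence there are minimizers $D_n$, for sides $S_n$ which converge in measure to a hemisphere $S$. We may assume that $S$ is the lower one. By the first variation formula, $D_n$ is an $H$-disk. Let $W_n$ be the region between $S_n$ and $D_n$.

\step{Step 1 - The limit problem:}
Let $D_\infty$ be the lower cap, and let $W_\infty$ be the region between it and $S$. The vertical translates of the lower hemisphere of radius $1/H$ foliate $\B$. Their upward unit normal $Y$ has $\dv Y=-2H$. If $N$ is the outer normal of $\B$, the divergence theorem gives
\begin{align*}
\I_H(E)&=\int_{\partial^*E\cap\B^\circ}(1-Y\cdot\nu_E)+\int_{\partial\B}\big(|1_E-1_S|-1_E\,Y\cdot N\big)\\
&\geq-\int_SY\cdot N.
\end{align*}
Equality holds exactly when $\nu_E=Y$ a.e.\ and the trace of $1_E$ is $1_S$. In that case $1_E$ is constant along the leaves, so $E=W_\infty$. Thus $W_\infty$ is the unique minimizer of $\I_H$.

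\step{Step 2 - An upper bound:}
The finger moves taking $\Gamma_0$ to $\Gamma_n$ sweep out area $o(1)$. Shrink $D_\infty$ by a factor $1-s$, and join its boundary to $\Gamma_n$ by running this isotopy through the spheres of radii between $1-s$ and $1$. After smoothing, we get a properly embedded disk spanning $\Gamma_n$. As $s\to0$, the area of the added annulus tends to the swept area. Hence
$$|D_n|+2H\|W_n\|\le\I_H(W_\infty)+o(1).$$

\step{Step 3 - Conclusion:}
By Step 2, $W_n$ is a minimizing sequence for $\I_H$. So $W_n\to W_\infty$ in $L^1$, and $\limsup|D_n|\le|D_\infty|$. By lower semicontinuity of perimeter, the area of $D_n$ outside any neighborhood of $D_\infty$ tends to $0$. By the lower area bound in Lemma \ref{est}, $D_n$ eventually lies in any given neighborhood of $D_\infty\cup\Lambda$.

The loops $c_1,c_2$ are not contractible in the finite complex $D_\infty\cup\Lambda\cup\ov{Q_1}\cup\ov{Q_2}$, since $c_i$ runs once over the edge $\beta_i$, which lies in no $2$-cell. This complex is a retract of a neighborhood $O$, and $D_n\subset O$ for large $n$. This contradicts Lemma \ref{loop}.
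\end{proof}

\section{Concluding Remarks}

\subsection{Exchange of disks} \

The step of \cite{C1} which does not hold is the treatment of volume in the proof of its Theorem 3.2. For an immersed disk, $\mathcal F_H$ corresponds to volume counted with winding number. When two sheets bend through each other, as in Lemma \ref{cross}, the lens between them has winding number $-1$. Shrinking the lens, or exchanging the two disks which bound it, then increases the volume term. The surgeries in \cite{C1} count this volume as positive.

\subsection{The threshold $H^*$} \

The number $H^*$ can be much smaller than $H_0$. As in \cite[Section 4.2]{C1}, let $M=\Omega\times S^1$, where $\Omega$ is a Riemannian disk whose boundary has geodesic curvature $2H_0$. For $H<H^*$, the curve $\partial\Omega\times\{0\}$ bounds an $H$-disk which is smooth up to the boundary, since for a smooth curve we can take $S_n=S$ in our proof. Heinz's flux argument \cite{He}, applied to the parallel unit field along $S^1$, gives $2H|\Omega|\le\mathrm{Length}(\partial\Omega)$. Therefore
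$$H^*\le\frac{\mathrm{Length}(\partial\Omega)}{2|\Omega|}.$$
This can be made arbitrarily small without changing $\Omega$ near its boundary.

\subsection{Remaining cases} \

We have not decided what happens at $H=H^*$, or at $H=H_0$. We have also assumed that $\partial M$ is smooth, whereas \cite{C1} allows convex edges. Finally, the curves in Theorem \ref{main}(iii) depend on $H$, as they must by Lemma \ref{small}. It would be interesting to bound the constant in that lemma from below in terms of the geometry of $M$ and $\Gamma$.

\end{document}
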